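# A short proof of the Bandman–Dethloff estimates for rational mappings to varieties of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the estimates of Bandman and Dethloff for the number of dominant rational maps from a fixed variety $X$. For a fixed target, when both canonical bundles are ample, we obtain a bound $(A\cdot K_X^n)^{B\cdot K_X^n}$, where $A,B$ depend only on $n=\dim X$.

We then bound the number of all maps from $X$ to varieties of general type of dimension at most three, by a computable function of the degree of a projective model of $X$. If $X$ is a threefold of general type, this gives a bound in terms of the index and the volume of its canonical model. The counting takes place in one vector space of pluricanonical forms on $X$, and the rigidity of the targets comes from averaging over fibres.

## 0. Introduction

For complex varieties $X$ and $Y$, let $R(X,Y)$ be the set of dominant rational maps $X\dashrightarrow Y$. A *target* of $X$ is a map $f\in R(X,Y)$ with $Y$ of general type and of positive dimension, taken up to birational transformations of $Y$. It is determined by the subfield $f^*\mathbb C(Y)\subset\mathbb C(X)$.

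The finiteness of $R(X,Y)$ for curves of genus at least two goes back to de Franchis, and the finiteness of the set of one-dimensional targets to Severi. Kobayashi and Ochiai [Kob-Och] extended the first result to all $Y$ of general type. Our subject is the following theorem of Bandman and Dethloff ([Ban-Det], Theorems 1.6, 3.1, 4.1 and 5.1), stated in a somewhat stronger form.

**Theorem 0.1.**

*a) For every $n$ there are computable constants $A,B$ such that*
$$\#R(X,Y)\le (A\cdot K_X^n)^{B\cdot K_X^n}$$
*whenever $X,Y$ are smooth projective varieties with ample canonical bundles and $\dim X=n$.*

*b) Let $X$ be birational to a projective variety of degree at most $d$. There is a computable number $C(d)$ which bounds the number of targets of $X$ of dimension $\le3$, and also $\#R(X,Y)$ for every $Y$ of general type with $\dim Y\le3$.*

*c) If $X$ is a threefold of general type, these bounds can be chosen to depend only on $r_{X_c}$ and $K_{X_c}^3$.*

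In [Ban-Det] the exponent in a) is quadratic in $K_X^n$ (see Remark 4.3), and the bounds in b) and c) are not effective. Their proof of a) uses dual varieties. For b) they apply Maehara's finiteness theorem [Mae]. For c) they add boundedness of canonical threefolds, desingularization in families and the birational moduli of Kollár and Mori.

Today finiteness of the set of targets is known in all dimensions, by [Mae] and the uniform birationality theorem of [Hac-McK], [Tak], [Tsu]. Heier [Hei] and Guerra and Pirola [Gue-Pir1] obtained bounds from the complexity of Chow varieties. Bartsch, Javanpeykar and Rousseau [B-J-R] proved an orbifold version. The work closest to ours is [Gue-Pir2], where maps are parametrized by linear projections and sorted by degree. That proof needs Maehara's rigidity theorem for families of varieties of general type, Takayama's extension theorem, and an analysis of limits of maps.

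We use none of these results. To $n+1$ pluricanonical forms on $X$ we attach a hypersurface to which they descend. In Section 1 we show that this hypersurface determines the forms up to finitely many choices. This uses the invariant integrals of [Kob-Och], followed by Bézout's theorem as in [How-Som] and [Ban-Det].

Section 2 contains the new step, which replaces Maehara's theorem. In any family of such tuples of forms, the logarithmic derivatives at almost every member are square integrable. Averaging them over the fibres therefore produces holomorphic forms, and this bounds the dimension of the family. Splitting a deformation by the trace is a familiar device for morphisms (see e.g. [H-K-P]). The integrability lets us apply it to rational maps without choosing models.

Sections 1 and 2 are self-contained and hold in every dimension. In Section 3 we find a pluricanonical degree which works for all three-dimensional targets. There we shorten the argument of [Flet], [Luo] and [Ban-Det], keeping two of its inputs: the plurigenus formula and a theorem of Kollár. Theorem 0.1 is deduced in Section 4.

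We use the following notation:

- $P_m(Y)$, $\Phi_{mK_Y}$: the $m$-th plurigenus and the $m$-th pluricanonical map of a smooth projective variety $Y$;
- $\operatorname{vol}(L)=\limsup_l\, n!\,h^0(lL)/l^n$ for a line bundle $L$ on an $n$-fold, and $\operatorname{vol}(X)=\operatorname{vol}(K_X)$;
- $X_c$, $r_{X_c}$: the canonical model of a threefold of general type and its index, so that $K_{X_c}^3=\operatorname{vol}(X)$;
- $|w|^{2/m}$: the measure given locally by $|g|^{2/m}$ times Lebesgue measure, where $w=g\,(dz_1\wedge\dots\wedge dz_n)^m$.

Holomorphic forms and pluricanonical forms pull back injectively to holomorphic ones under dominant rational maps of smooth projective varieties of equal dimension. We use this without comment.

## 1. Effective estimates of $R(X,Y)$ for a fixed $Y$

In this section and the next, $X$ is a smooth projective variety of dimension $n\ge1$. We fix positive integers $m$ and $\delta\ge m^n\operatorname{vol}(X)$, and put
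$$q=m(n+1)+1,\qquad \Delta=q^n\delta,\qquad N=(n+1)(\delta+n).$$

**Theorem 1.1.** *Let $Y$ be a smooth projective $n$-fold such that $\Phi_{mK_Y}$ is generically finite. Then $\#R(X,Y)\le\delta\Delta^{2N}$.*

We recall two elementary facts.

**(D)** If sections of a line bundle $L$ on $X$ define a generically finite rational map $\varphi$, then
$$\deg\varphi\cdot\deg\overline{\varphi(X)}\le\operatorname{vol}(L),\qquad h^0(L)\le\operatorname{vol}(L)+n.$$
Indeed, after resolving the base locus, the product on the left is the volume of the moving part. The second inequality follows because a nondegenerate $n$-fold in $\mathbb P^k$ has degree at least $k-n+1$.

**(B)** An algebraic subset of $\mathbb C^k$ defined by any number of equations of degree $\le D$ has at most $D^k$ irreducible components. Indeed, by Bézout's theorem the sum of $\deg Z\cdot D^{\dim Z}$ over the components $Z$ does not increase when one more equation is imposed.

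Let $W=H^0(X,mK_X)$. Let $U\subset W^{n+1}$ be the set of tuples $s=(s_0,\dots,s_n)$ such that $s_0\ne0$ and the ratios $s_1/s_0,\dots,s_n/s_0$ are algebraically independent. If $U$ is empty, then $X$ dominates no $Y$ as in the theorem. So we assume $U\ne\emptyset$, and (D) gives $\dim W^{n+1}\le N$.

For $s\in U$ write
$$x_i=\frac{s_i}{s_0},\qquad dx=dx_1\wedge\dots\wedge dx_n,\qquad y=\frac{(dx)^m}{s_0},\qquad F_s=\mathbb C(x_1,\dots,x_n,y)\subset\mathbb C(X).$$
The image of $\varphi_s=(x_1,\dots,x_n,y):X\dashrightarrow\mathbb C^{n+1}$ is dense in a hypersurface. Let $P_s$ be its irreducible equation, defined up to a scalar. The purpose of the coordinate $y$ is that all the forms $s_i$ descend to this hypersurface:
$$s_i=\frac{x_i}{y}\,(dx)^m\qquad(x_0=1).\tag{1}$$

Put $J(s)=s_0^{n+1}dx$. If $s_i=g_i\,(dz)^m$ locally, the coefficient of $J(s)$ is the determinant with rows $(g_i)_i$ and $(\partial g_i/\partial z_j)_i$, $1\le j\le n$. So $J$ is a multilinear map $W^{n+1}\to H^0(X,qK_X)$, and $U=\{J\neq0\}$ is Zariski open. In homogeneous coordinates,
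$$\varphi_s=(s_0^q:s_0^{q-1}s_1:\dots:s_0^{q-1}s_n:J(s)^m).$$
These are sections of $mqK_X$, polynomial of degree $\le q$ in $s$. By (D),
$$\deg\varphi_s\le[\mathbb C(X):\mathbb C(x)]\le\delta,\qquad\deg P_s\le\Delta.\tag{2}$$
Moreover, for polynomials $P$ of degree $\le\Delta$, the expression
$$s_0^{q\Delta}\,P(x,y)\in H^0(X,mq\Delta K_X)\tag{3}$$
is linear in $P$ and polynomial in $s$, of degree at most $q\Delta\le\Delta^2$.

**Lemma 1.2.** *For every irreducible polynomial $P$, the set $S_P=\{s\in U:P(x,y)=0\}$ has at most $\Delta^{2N}$ elements.*

*Proof.* Assume $S_P\neq\emptyset$. For $s\in S_P$, formula (1) gives
$$\int_X|s_i|^{2/m}=\deg\varphi_s\cdot\int_{\{P=0\}}\Big|\frac{x_i}{y}(dx)^m\Big|^{2/m}.$$
The last integral is therefore finite, and it does not depend on $s$. The function $w\mapsto\int_X|w|^{2/m}$ on $W$ is continuous, homogeneous of degree $2/m$, and positive away from $0$. Since $\deg\varphi_s\le\delta$, the set $S_P$ is bounded.

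By (2) and (3), $S_P$ is Zariski open in an algebraic set defined by equations of degree $\le\Delta^2$. Each linear coordinate maps $S_P$ onto a bounded constructible subset of $\mathbb C$, which must be finite. Thus $S_P$ is finite, its points are components of that algebraic set, and (B) applies. ∎

*Proof of Theorem 1.1.* Choose $\sigma_0,\dots,\sigma_n\in H^0(Y,mK_Y)$ with algebraically independent ratios $\xi_i=\sigma_i/\sigma_0$. Let $P$ be the irreducible relation between $\xi_1,\dots,\xi_n$ and $(d\xi)^m/\sigma_0$. For $f\in R(X,Y)$, the tuple $s=f^*\sigma$ lies in $S_P$. It determines the embedding $f^*$ on $\mathbb C(\xi)$. This embedding has at most
$$[\mathbb C(Y):\mathbb C(\xi)]\le[\mathbb C(X):\mathbb C(x)]\le\delta$$
extensions to $\mathbb C(Y)$. Now apply Lemma 1.2. ∎

## 2. Effective estimates of the number of targets

We now let $Y$ vary.

**Theorem 2.1.** *The variety $X$ has at most $\Delta^{(n+5)N}$ targets $Y$ of dimension $n$ for which $\Phi_{mK_Y}$, on a smooth model, is generically finite.*

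We shall count the fields $F_s$. For $s\in U$ put
$$V_s=W\cap F_s\,(dx)^m.$$
This is the space of holomorphic $m$-canonical forms on $X$ which descend to rational forms on $\{P_s=0\}$. Such spaces also occur in Campana's theory of orbifold bases; see [B-J-R], Section 2.

The space $V_s$ depends only on $F_s$, and $s\in V_s^{n+1}$ by (1). If $t\in U\cap V_s^{n+1}$, then the functions $x(t),y(t)$ can be computed on $\{P_s=0\}$. Hence
$$t\in U\cap V_s^{n+1}\ \Longrightarrow\ F_t\subset F_s.\tag{4}$$
In particular, $V_s$ determines $F_s$.

Let $\tau:\mathbb C(X)\to F_s$ be the trace divided by the degree. On suitable dense Zariski open sets, $\varphi_s$ is a finite unramified covering, $x_1,\dots,x_n$ are local coordinates on each sheet, and $\tau$ is the mean over the sheets. So $\tau$ is an $F_s$-linear projection which commutes with the derivations $\partial/\partial x_i$.

**Lemma 2.2.** *Let $0\ne w\in V_s$ and $u\in\mathbb C(X)$. If $\int_X|u|^2|w|^{2/m}<\infty$, then $\tau(u)\,w\in V_s$.*

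*Proof.* We must show that $\tau(u)w$ is holomorphic, and may assume $\tau(u)\ne0$. The measure $|w|^{2/m}$ is pulled back by $\varphi_s$, so the Cauchy–Schwarz inequality on the fibres gives
$$\int_X|\tau(u)|^2|w|^{2/m}\le\int_X|u|^2|w|^{2/m}<\infty.$$
Let $\alpha\ge0$ and $\beta$ be the orders of $w$ and $\tau(u)$ along a prime divisor of $X$. Integrability at a general point of this divisor means $\beta+\alpha/m>-1$. So the integer $\beta+\alpha$ is nonnegative. ∎

**Lemma 2.3.** *Let $\Sigma\subset W^{n+1}$ be an irreducible algebraic set which meets $U$. For Lebesgue almost every smooth point $s$ of $\Sigma\cap U$,*
$$\dim\Sigma\le\dim V_s^{n+1}.$$

*Proof.* We construct an injective linear map $T_s\Sigma\to V_s^{n+1}$.

*Step 1: general position.* Let $\nu$ be the maximum of $\deg P_s$ on $\Sigma\cap U$. By (3), the relations $P(x,y)=0$ of degree $\le\nu$ are the solutions of a linear system depending polynomially on $s$. They form a line exactly when $\deg P_s=\nu$. This happens on a dense Zariski open set $\Sigma'$, on which $s\mapsto[P_s]$ is a morphism to a projective space. Its fibres are finite by Lemma 1.2. After shrinking $\Sigma'$, we may assume that $\Sigma'$ is smooth and that this morphism has injective differential.

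*Step 2: the linear map.* In local coordinates $t$ on $\Sigma'$ and $z$ on $X$, write $s_i=g(t,z)(dz)^m$. The function $|g|^{2/m}$ is plurisubharmonic. Hence its distributional derivative $\partial^2/\partial t_k\partial\bar t_k$ is a locally finite positive measure. On $\{g\neq0\}$ this measure has density
$$\frac1{m^2}\,\Big|\frac{\partial g/\partial t_k}{g}\Big|^2\,|g|^{2/m}.$$
This function is therefore locally integrable in $(t,z)$, also near the zeros of $g$.

By Fubini's theorem and the compactness of $X$, almost every $s\in\Sigma'$ has the following property. For each coordinate tangent vector, and hence for every $\dot s\in T_s\Sigma\subset W^{n+1}$, the rational functions $u_i=\dot s_i/s_i$ satisfy
$$\int_X|u_i|^2|s_i|^{2/m}<\infty.$$
Fix such an $s$. By Lemma 2.2 we have a linear map
$$T_s\Sigma\to V_s^{n+1},\qquad\dot s\mapsto\big(\tau(u_0)s_0,\dots,\tau(u_n)s_n\big).$$

*Step 3: injectivity.* Suppose that $\tau(u_i)=0$ for all $i$. Take a holomorphic arc in $\Sigma'$ through $s$ with velocity $\dot s$, and choose the equations $P$ holomorphically along it. A dot denotes the derivative along the arc at $s$, the point of $X$ being fixed. The definitions of $x_i$ and $y$ give
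$$\dot x_i=x_i(u_i-u_0),\qquad\dot y=y\Big(m\sum_{i=1}^n\frac{\partial\dot x_i}{\partial x_i}-u_0\Big).$$
Thus $\tau(\dot x_i)=0$, and then $\tau(\dot y)=0$. Differentiating $P(x,y)=0$ gives
$$\dot P(x,y)+\sum_{i=1}^nP_{x_i}(x,y)\,\dot x_i+P_y(x,y)\,\dot y=0.$$
Applying $\tau$, we obtain $\dot P(x,y)=0$. Since $\deg\dot P\le\nu$, the polynomial $\dot P$ is a scalar multiple of $P_s$. So $\dot s$ is killed by the differential of $s\mapsto[P_s]$, and $\dot s=0$ by Step 1. ∎

**Proposition 2.4.** *There are at most $\delta\Delta^{(n+4)N}$ different fields $F_s$, $s\in U$.*

*Proof.* For $s\in U$ put
$$b(s)=[\mathbb C(X):\mathbb C(x)],\qquad e(s)=[F_s:\mathbb C(x)]=\deg_yP_s.$$
Then $1\le e(s)\le b(s)\le\delta$. The function $b$ is lower semicontinuous in the Euclidean topology. Indeed, by the inverse function theorem, the $b(s)$ sheets of $x$ over a small ball around a general point persist when $s$ is perturbed.

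For $1\le e\le\delta$, let $G_e\subset W^{n+1}$ be the set of $s$ for which (3) vanishes for some $P\ne0$ with $\deg P\le\Delta$ and $\deg_yP\le e$. Then $G_e\cap U=\{s\in U:e(s)\le e\}$. The set $G_e$ is defined by minors of degree at most
$$\Delta^2\binom{\Delta+n+1}{n+1}\le\Delta^{n+4}.$$
By (B), and because $V_a$ determines $F_a$, it suffices to show that *for every $a\in U$ the linear space $V_a^{n+1}$ is an irreducible component of some $G_e$.*

Let $j=[\mathbb C(X):F_a]$ and
$$T=\{s\in U:[\mathbb C(X):F_s]\ge j\}=\bigcup_{e=1}^{\delta}\{s\in G_e\cap U:b(s)\ge je\}.$$
The $e$-th set on the right is Euclidean open in $G_e$. So every component of the Zariski closure $\overline T$ is a component of some $G_e$, and has a nonempty Euclidean open subset lying in $T$. Also, (4) shows that $V_s^{n+1}\subset\overline T$ for every $s\in T$.

Let $\Sigma$ be a component of $\overline T$ through $a$. Choose $s\in T\cap\Sigma$ which lies on no other component of $\overline T$ and satisfies the inequality of Lemma 2.3. The irreducible set $V_s^{n+1}\subset\overline T$ contains $s$, so it lies in $\Sigma$. By the inequality, it equals $\Sigma$.

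Now (4) gives $F_a\subset F_s$, and $[\mathbb C(X):F_s]\ge j$ forces $F_a=F_s$. Hence $V_a^{n+1}=\Sigma$. ∎

*Proof of Theorem 2.1.* Given a target $f:X\dashrightarrow Y$ as in the statement, take $s=f^*\sigma$ as in the proof of Theorem 1.1. Then $F_s\subset f^*\mathbb C(Y)\subset\mathbb C(X)$. An intermediate field is determined by the set of $F_s$-embeddings $\mathbb C(X)\to\overline{\mathbb C(X)}$ which fix it pointwise. By (2), there are at most $2^\delta$ such sets. Proposition 2.4 and the inequality $\delta2^\delta\le\Delta^N$ finish the proof. ∎

## 3. Pluricanonical maps of threefolds

Let $Y$ be a smooth projective threefold of general type. Its minimal and canonical models exist (see [Mor]). We need the following bounds.

**Proposition 3.1.**

*a) The map $\Phi_{mK_Y}$ is birational for some $m\le88\,r_{Y_c}+5$.*

*b) If $\chi(\mathcal O_Y)\le c$ for an integer $c\ge1$, then $\Phi_{mK_Y}$ is birational for some $m\le\mu(c):=88\,(32c+1)!+5$.*

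We quote two results. The first is the plurigenus formula of Barlow, Fletcher and Reid ([Rei], §10; [Flet]).

**Theorem 3.2.** *There is a finite list of pairs $(a,r)$ of coprime integers, $0<a<r$, such that for all $l\ge2$*
$$P_l(Y)=\frac{l(l-1)(2l-1)}{12}\operatorname{vol}(Y)-(2l-1)\chi(\mathcal O_Y)+\sum_{(a,r)}\sum_{i=1}^{l-1}\frac{\overline{ia}\,(r-\overline{ia})}{2r},$$
*where the bar denotes the least nonnegative residue modulo $r$.*

**Theorem 3.3** ([Kol], Corollary 4.8). *If $P_l(Y)\ge2$, then $\Phi_{(11l+5)K_Y}$ is birational onto its image.*

*Proof of Proposition 3.1.* Suppose that $j\mapsto P_{j\rho}(Y)$ is a cubic polynomial for $j\ge2$. It takes each of the values $0$ and $1$ at most three times, so $P_{j\rho}(Y)\ge2$ for some $2\le j\le8$. Theorem 3.3 then gives birationality for some $m\le88\rho+5$.

a) This applies to $\rho=r_{Y_c}$, since $P_{j\rho}(Y)=\chi(Y_c,j\rho K_{Y_c})$ for $j\ge2$ by Kawamata–Viehweg vanishing.

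b) Put $l=16c+1$. If every $r$ in Theorem 3.2 is less than $2l$, the same argument applies to $\rho=(32c+1)!$, because the double sum is linear on multiples of $\rho$.

Otherwise some pair has $r\ge2l$. For $1\le i<l$, the numbers $\min(\overline{ia},r-\overline{ia})$ are then distinct positive integers. The $i$-th term of the inner sum is at least a quarter of the $i$-th of these numbers. Since $\operatorname{vol}(Y)>0$,
$$P_l(Y)>\frac{l(l-1)}8-(2l-1)c=c\ge1.$$
Theorem 3.3 applies again, and $11l+5\le\mu(c)$. ∎

## 4. Proof of Theorem 0.1

Two standard lemmas remain. The first reduces the problem to equal dimensions (compare [Hei], Section 3).

**Lemma 4.1.** *Let $X$ be a variety in a projective space, and let finitely many dominant rational maps from $X$ to varieties of dimension $p\ge1$ be given. A general $p$-dimensional linear section $Z$ of $X$ is irreducible, and the maps restrict to dominant maps on $Z$. Different maps to the same variety have different restrictions.*

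*Proof.* Irreducibility is Bertini's theorem. At a general point $z\in X$ all the maps are submersions, and different maps to the same variety take different values. A general linear space of codimension $\dim X-p$ through $z$ is transversal at $z$ to all their fibres. These are nonempty open conditions on the irreducible variety of pairs (point, linear space through it), which dominates the Grassmannian. ∎

**Lemma 4.2.** *Let $Z$ be a smooth projective $p$-fold birational to a variety of degree $\le d$. Then $\operatorname{vol}(Z)\le d^{p+1}$. If $p=3$, every smooth projective threefold $Y$ dominated by $Z$ satisfies $\chi(\mathcal O_Y)\le3d^4+10$.*

*Proof.* After a general projection and a modification of $Z$, we have a birational morphism from $Z$ onto a hypersurface of degree $d'\le d$ in $\mathbb P^{p+1}$. Let $H$ be the pull-back of the hyperplane class. The canonical class of the normalization of the hypersurface is $(d'-p-2)H$ minus the effective conductor divisor. Pushing sections forward to this normalization gives
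$$h^0(Z,lK_Z+iH)\le h^0\big(Z,(l(d'-p-2)+i)H\big)\qquad(l,i\ge0).$$
Hence $\operatorname{vol}(Z)\le\operatorname{vol}(dH)\le d^{p+1}$.

Let $p=3$. Choose affine linear coordinates $\xi_1,\xi_2,\xi_3$ which are algebraically independent on $Z$. The map $\omega\mapsto(\omega\wedge d\xi_i)_i$ embeds $H^0(\Omega_Z^2)$ into $H^0(K_Z+2H)^3$. By the inequality above and (D), $h^0(K_Z+2H)\le h^0(dH)\le d^4+3$. Hodge symmetry, used as in [Ban-Det], now yields
$$\chi(\mathcal O_Y)\le1+h^0(\Omega_Y^2)\le1+h^0(\Omega_Z^2)\le3d^4+10.\qquad∎$$

*Proof of Theorem 0.1.* a) Put $m=2+12n^n$. By [Dem], $mK$ is very ample on every smooth projective variety of dimension $\le n$ with $K$ ample. We may assume that $1\le p=\dim Y\le n$. A general $p$-dimensional linear section $Z$ of the $m$-canonical embedding of $X$ is smooth, and by adjunction
$$\operatorname{vol}(Z)=(1+(n-p)m)^p\,m^{n-p}K_X^n\le(nm)^nK_X^n.$$
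Apply Lemma 4.1 to any finite subset of $R(X,Y)$, and then Theorem 1.1 to $Z$ with $\delta=(nm^2)^nK_X^n$. With $q=m(n+1)+1$ we get
$$\#R(X,Y)\le\delta\,(q^n\delta)^{2(n+1)(\delta+n)}\le(q^n\delta)^{3(n+1)^2\delta}.$$
So we may take $A=(qnm^2)^n$ and $B=3(n+1)^2(nm^2)^n$.

b) We may assume that $X$ is projective of degree $\le d$. Put
$$m=\big(\mu(3d^4+10)\big)!,\qquad\delta=m^3d^4,\qquad M=\big((4m+1)^3\delta\big)^{32(\delta+3)}.$$
Let $1\le p\le\min(3,\dim X)$, and let $Z$ be a desingularization of a general $p$-dimensional linear section of $X$. By Lemma 4.2, $m^p\operatorname{vol}(Z)\le\delta$.

The map $\Phi_{mK_Y}$ is birational for every smooth projective $p$-fold $Y$ of general type dominated by $Z$. For $p=3$ this follows from Lemma 4.2 and Proposition 3.1 b), since birationality passes to multiples. For $p\le2$ it holds for every $m\ge5$ (see [Bom] for surfaces).

Let $Y$ run over one smooth projective representative of each birational class of $p$-folds of general type. By Theorem 2.1, at most $M$ of the sets $R(Z,Y)$ are nonempty. By Theorem 1.1, each has at most $M$ elements. By Lemma 4.1, any finite subset of $\bigsqcup_YR(X,Y)$ injects into $\bigsqcup_YR(Z,Y)$ for a suitable $Z$. Therefore
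$$\sum_Y\#R(X,Y)\le M^2.$$
Every $p$-dimensional target is represented in this sum. Hence $C(d)=3M^2$ has both required properties.

c) By Proposition 3.1 a) and (D), $X$ is birational to a variety of degree at most $(88\,r_{X_c}+5)^3K_{X_c}^3$. Now apply b). ∎

**Remark 4.3.** Theorem 1.6 of [Ban-Det] writes its bound as $D^{(kQ(l))^2}$. Here $k=K_X^n$, the bundles $lK_X$ and $lK_Y$ are very ample, and $D$ is the degree of the dual hypersurface of the $l$-canonical image of $X$, expressed in Chern numbers. The polynomial $Q(l)$ is $\frac{l^n}{n!}-\frac{l^{n-1}}{2(n-1)!}$ plus a universal polynomial of degree $n-2$.

This form also follows from our estimates. By biduality, $X$ is the image of its dual hypersurface under forms of degree $D-1$. Hence $D\ge2$ and $k\le D^{n+1}$, and a) gives $\#R(X,Y)\le D^{B'k}$ with $B'=B(n+1+\log_2A)$. For $n\ge2$, choose the universal polynomial so that $Q(l)\ge B'$ for all $l\ge1$.

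For curves that polynomial is absent. There the proof of Theorem 1.1, with $m=1$, $q\Delta=9k$ and $\dim W^2=k+2$, gives the bound $k(9k)^{k+2}$. This is less than $((2l+1)k)^{k^2(l-1/2)^2}$ unless $l=1$ and $k\le6$. In that case all the maps are isomorphisms, and Hurwitz's bound $42k$ suffices.

**Remark 4.4.** The restriction $\dim Y\le3$ served only to choose $m$. By [Hac-McK], [Tak] and [Tsu], some $m=m(n)$ makes $\Phi_{mK_Y}$ birational for all $n$-folds of general type. With this input, Theorem 2.1 bounds the number of $n$-dimensional targets of an $n$-fold of volume $v>0$ by $(A_nv)^{B_nv}$, with constants depending only on $n$. The bound of [Hei] for canonically polarized manifolds has an exponent of order $v^{n+5}$. For curves of genus $g$, our bound has the same shape $\exp(O(g\log g))$ as that of [Tan], with worse constants.
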